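# A short proof of the critical cluster volume estimates for long-range percolation in low effective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchcroft proved that critical long-range percolation on $\mathbb Z^d$ with $d<3\alpha$ has volume tail $\asymp n^{-(d-\alpha)/(d+\alpha)}$ and fractal dimension $(d+\alpha)/2$, under a correlation length condition. We give a short proof of the full theorem from classical facts alone. It replaces the renormalization analysis by a convexity argument at a single scale. It also shows that the upper bounds hold for all $d/3<\alpha<d$, with no correlation length condition.

## 1. Introduction

A *kernel* is a symmetric summable function $w:\mathbb Z^d\setminus\{0\}\to[0,\infty)$. In percolation with kernel $w$, each edge $\{x,y\}$ is open independently with probability $1-e^{-w(y-x)}$. Write $K_x$ for the cluster of $x$, and $K=K_0$. Given a kernel $J$, let $\mathbb P_\beta$ be the law of percolation with kernel $\beta J$, and let $\beta_c$ be its critical point.

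Fix a norm $\|\cdot\|$ and $\alpha>0$, and put
$$B_r=\{x\in\mathbb Z^d:\|x\|\le r\},\qquad \theta=\frac{d-\alpha}{d+\alpha},\qquad N_r=r^{(d+\alpha)/2}.$$
Then $N_r^{1-\theta}=r^\alpha$, and $d<3\alpha$ is equivalent to $\theta<1/2$. Constants in $\lesssim,\gtrsim,\asymp$ may depend on $d$, $\alpha$, the norm, $J$ and the order $p$ of a moment, but on nothing else.

### The theorem

Suppose that
$$J(x)=j(\|x\|),\quad\text{where $j$ is non-increasing and } j(r)\asymp r^{-d-\alpha}\text{ for }r\ge1. \tag{J}$$
This covers the kernels of [II]. Let $\mathbb E_{\beta_c,r}$ refer to percolation with kernel $\beta_cJ_r$, where $J_r=(J-j(r))_+$. The *correlation length condition* (CL) of [II] says that $\beta_c<\infty$ and that, for every $p>0$,
$$\mathbb E_{\beta_c,r}\sum_{x\in K}\|x\|^p\le C_p\,r^p\,\mathbb E_{\beta_c,r}|K|\qquad(r\ge1).$$

**Theorem 1** (Hutchcroft [II, Theorems II.1.10 and II.1.1]). *Assume (J) and $d<3\alpha$. If (CL) holds, or if $\alpha<1$, then for all $n,r\ge1$ and all integers $p\ge1$,*
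$$\mathbb P_{\beta_c}(|K|\ge n)\asymp n^{-\frac{d-\alpha}{d+\alpha}},\qquad \mathbb E_{\beta_c}|K\cap B_r|^p\asymp r^{\alpha+(p-1)\frac{d+\alpha}{2}}.$$

We use (CL) only through inequality (8) below. That inequality is part of the weaker condition (wCL) of [II], so the proof also gives the (wCL) version, [II, Theorem II.5.7].

### Previous work and what is new

For $\alpha<d$, Hutchcroft [H2] proved unconditionally that $\mathbb E_{\beta_c}|K\cap B_r|\lesssim r^\alpha$ and $\mathbb P_{\beta_c}(|K|\ge n)\lesssim n^{-(d-\alpha)/(2d)}$, improving on [H1]. Bäumler and Berger [BB] proved the matching two-point lower bound for $\alpha<1$. The hierarchical analogue of Theorem 1 is in [H3].

The only earlier proof of Theorem 1 that I know is the one in [II]. It uses:

- the two-point bound of [H2], itself proved by a multiscale argument;
- the universal tightness theorem of [H1];
- a higher-order form of Gladkov's inequality;
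- differential inequalities in $r$, which find the size of the largest cluster at every scale and show that mesoscopic clusters are negligible;
- a result of [I] converting these estimates into tail bounds.

The proof below uses none of these, and no other result of those papers. It also gives the following theorem.

**Theorem 2.** *Let $d/3<\alpha<d$, and let $J$ be any kernel with $J(x)\gtrsim\|x\|^{-d-\alpha}$. Then for all $n>0$, $r\ge1$ and integers $p\ge1$,*
$$\mathbb E_{\beta_c}\big[|K|\wedge n\big]\lesssim n^{1-\theta},\qquad \mathbb E_{\beta_c}|K\cap B_r|^p\lesssim r^\alpha N_r^{p-1}. \tag{1}$$
*In particular, $\mathbb P_{\beta_c}(|K|\ge n)\lesssim n^{-(d-\alpha)/(d+\alpha)}$.*

To my knowledge this tail bound is new in this generality. It was known under (CL) or (wCL). For $d<3\alpha$, these conditions are verified in [II] only when $\alpha<1$, which forces $d\le2$.

### Classical inputs

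We use the Harris and BK inequalities, Russo's formula on a finite graph, and the following facts. We always have $\beta_c>0$, and $\beta_c<\infty$ if $J(x)\gtrsim\|x\|^{-d-\alpha}$ with $\alpha<d$ (see [NS] for $d=1$). For any kernel $J$ with $\beta_c<\infty$:

- **(F1)** $\mathbb E_\beta|K|<\infty$ for $\beta<\beta_c$ [AB, DT].
- **(F2)** $\mathbb E_{\beta_c}|K|=\infty$ [AN, DT].
- **(F3)** $\sum_{x\in S,\,y\notin S}\beta_cJ(y-x)\,\mathbb P_{\beta_c}(0\leftrightarrow x)\ge1$ for every finite $S\ni0$ [DT].

Fact (F3) is needed only for the unconditional case $\alpha<1$.

### Plan

Fix $\beta<\beta_c$, and let $A$ be essentially the best constant in a tail bound $An^{-\theta}$. Section 2 bounds the averaged two-point function from above in terms of $A$. Section 3 bounds it from below at the one scale where the best constant is attained. Comparing the two bounds gives $A\lesssim A^{\alpha/d}$, hence Theorem 2. The lower bounds in Theorem 1 then follow from Cauchy–Schwarz.

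Bootstrapping a best constant through the subcritical phase is a strategy taken from [H1]. The principle that mean-field behaviour is self-contradictory when $d<3\alpha$ comes from [H3, II].

## 2. A pairing inequality

In Sections 2 and 3, $\mathbb P$ and $\mathbb E$ refer to an arbitrary kernel $w$. For finite $\Lambda$, put $\Sigma(\Lambda)=\sum_{x,y\in\Lambda}\mathbb P(x\leftrightarrow y)$.

**Lemma 3.** *(a) For every vertex $u$, finite set $\Lambda$ and integer $k\ge0$,*
$$\mathbb E|K_u\cap\Lambda|^{2k+1}\le(2k+1)!!\;\Sigma(\Lambda)^k\;\mathbb E|K_u\cap\Lambda|.$$

*(b) Let $0<\alpha<d$. If $\mathbb E[|K|\wedge n]\le An^{1-\theta}$ for all real $n>0$, then for $r\ge1$,*
$$\Sigma(B_r)\lesssim A^{(d+\alpha)/d}\,N_r^2,\qquad \mathbb E|K\cap B_r|\lesssim A^{(d+\alpha)/d}\,r^\alpha,$$
*with constants independent of $w$ and $A$.*

*Proof.* (a) Suppose that $x_0=u,x_1,\dots,x_{2k+1}$, not necessarily distinct, lie in one cluster. Pair up the indices and join each pair by an open walk, making all choices so as to minimize the total length.

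These walks are edge-disjoint. Indeed, if two of them shared an edge $\{a,b\}$, we could delete it from both, join the two pieces ending at $a$, and join the two pieces ending at $b$. This would give a shorter system.

By the BK inequality, the probability that all the $x_i$ lie in one cluster is therefore at most
$$\sum_{\text{pairings }\pi}\ \prod_{\{i,l\}\in\pi}\mathbb P(x_i\leftrightarrow x_l).$$
There are $(2k+1)!!$ pairings. Summing over $x_1,\dots,x_{2k+1}\in\Lambda$ gives (a).

(b) Let $\Lambda$ be finite and non-empty, and write $\Sigma=\Sigma(\Lambda)$, $X=|K_u\cap\Lambda|$ and $n=\sqrt{6\Sigma}$. Since $X\le(|K_u|\wedge n)+X^3/n^2$, part (a) with $k=1$ gives
$$\mathbb EX\le An^{1-\theta}+\tfrac12\mathbb EX.$$
Summing over $u\in\Lambda$ yields $\Sigma\le5A|\Lambda|\,\Sigma^{(1-\theta)/2}$. As $2/(1+\theta)=(d+\alpha)/d$, this says that
$$\Sigma\le(5A|\Lambda|)^{(d+\alpha)/d}.$$
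This proves the first bound. The second follows from $|B_r|\,\mathbb E|K\cap B_r|\le\Sigma(B_{2r})$. ∎

The existence of an edge-disjoint pairing is graph theory folklore. Part (b) is a form of the hyperscaling inequality of [H1], which was proved there using universal tightness.

## 3. A reverse inequality at one scale

For $h>0$, colour each vertex green independently with probability $1-e^{-h}$. Call a cluster *green* if it contains a green vertex. Define
$$m(h)=\mathbb P(K\text{ is green})=\mathbb E\big[1-e^{-h|K|}\big],\qquad F(h)=\int_0^hm(u)\,du .$$
If $K$ is almost surely finite, then $m(0+)=0$ and
$$F(h)=h-\mathbb E\,\frac{1-e^{-h|K|}}{|K|}=h^2\,\mathbb E\int_0^1(1-s)\,|K|\,e^{-sh|K|}\,ds. \tag{2}$$
The last expression shows that
$$h\mapsto F(h)/h^2\quad\text{is convex on }(0,\infty). \tag{3}$$

We have $1-e^{-x}\ge\frac12(x\wedge1)$, and concavity of $m$ gives $F(h)\ge\frac12hm(h)$. Hence
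$$\mathbb E\big[|K|\wedge n\big]\le4n^2F(1/n)\qquad(n>0). \tag{4}$$

We now compare $w$ with a smaller kernel $\tilde w$. Quantities belonging to $\tilde w$ carry a tilde. The first comparison is an integrated form of a differential inequality of Aizenman and Barsky [AB].

**Lemma 4.** *If $\tilde w\le w$ are kernels with $\sum_x(w-\tilde w)(x)\le t$, then $m(h)\le\tilde m\big(h+tm(h)\big)$ for all $h>0$.*

*Proof.* Write the configuration as $\omega=\tilde\omega\cup\omega'$, where $\tilde\omega$ and $\omega'$ are independent with kernels $\tilde w$ and $w-\tilde w$. Condition on $\tilde K=S$, where $S$ is finite.

Let $Y$ be the set of vertices outside $S$ that are joined to a green vertex by an $\omega$-path avoiding $S$. The law of $Y$ is unaffected by the conditioning, and $\mathbb P(y\in Y)\le m(h)$ for every $y$.

If $S$ has no green vertex and no edge of $\omega'$ joins $S$ to $Y$, then $K$ is not green. (Consider the last exit from $S$ of a path from $0$ to a green vertex.) Given $Y$, this event has probability
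$$\exp\Big(-h|S|-\sum_{x\in S,\,y\in Y}(w-\tilde w)(y-x)\Big).$$
By Jensen's inequality, its average over $Y$ is at least $e^{-(h+tm(h))|S|}$. Averaging over $S$ gives $1-m(h)\ge1-\tilde m(h+tm(h))$. ∎

When the piece removed from the kernel is flat, there is a two-sided comparison.

**Lemma 5.** *Suppose that $K$ is almost surely finite. Let $B=B_r$ and $t>0$, and suppose that $w\ge t/|B|$ on $B\setminus\{0\}$. Put*
$$\tilde w=w-\frac t{|B|}\mathbf 1_B,\qquad \varepsilon=\frac{\mathbb E|K\cap B|}{|B|}.$$
*Then for all $h>0$ and all real $q$ with $h+tq>0$,*
$$\tilde F\big(h+tm(h)\big)\ \ge\ F(h)+\tfrac t2\,m(h)^2, \tag{5}$$
$$\tilde F(h+tq)\ \le\ F(h)+\tfrac t2\,(q^2+\varepsilon). \tag{6}$$

*Proof.* A change of variables and Lemma 4 give
$$\tilde F\big(h+tm(h)\big)=\int_0^h\tilde m\big(u+tm(u)\big)\big(1+tm'(u)\big)\,du\ \ge\ \int_0^hm(u)\big(1+tm'(u)\big)\,du,$$
which is (5).

We first prove (6) on the torus $T=(\mathbb Z/L\mathbb Z)^d$, with the periodized kernel $w^L(x)=\sum_zw(x+Lz)$. Take $L$ large enough that $B$ embeds in $T$. For $0\le s\le t$, let $\mathbb P_s,m_s,F_s$ refer to the kernel $w^L-(s/|B|)\mathbf 1_B$. For now $\varepsilon$ is also computed on $T$, at $s=0$.

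By the first equality in (2),
$$F_s(h)=h-\frac1{|T|}\,\mathbb E_s[\text{number of green clusters}].$$
Adding an edge lowers this number by one if the edge joins two distinct green clusters, and otherwise leaves it unchanged. Russo's formula therefore gives
$$\partial_sF_s(h)=-\frac1{2|B|}\sum_{y\in B}\mathbb P_s(0\text{ and }y\text{ lie in distinct green clusters}).$$
By Harris' inequality and monotonicity in $s$, each summand is at least $m_s(h)^2-\mathbb P_0(0\leftrightarrow y)$. Thus $\partial_sF_s\le\frac12(\varepsilon-m_s^2)$. Evaluating $m_s$ at $h+sq$, we get
$$\frac d{ds}F_s(h+sq)\ \le\ qm_s-\tfrac12m_s^2+\tfrac12\varepsilon\ \le\ \tfrac12(q^2+\varepsilon).$$
Integrating over $[0,t]$ proves (6) on $T$.

Now let $L\to\infty$. For a finite set $S\ni0$, the event $\{K=S\}$ says that $S$ is internally connected and that all edges leaving $S$ are closed. Its probability on $T$ therefore converges to its probability on $\mathbb Z^d$. These limits sum to one, for both $w$ and $\tilde w$, since clusters are finite. The quantities $F$, $\tilde F$ and $\varepsilon$ in (6) are expectations of bounded functions of the cluster, so they converge too. ∎

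Together, (5) and (6) are the Hopf–Lax formula for $\partial_sF=-\frac12(\partial_hF)^2$, up to an error $t\varepsilon/2$. The Hamilton–Jacobi view of mean-field interactions is well known for spin systems (see for example [G]). The use of Harris' inequality to bound the probability of two distinct large clusters follows [H1].

The next proposition is the key step, and the only place where $d<3\alpha$ is used.

**Proposition 6.** *For each $0<\theta<1/2$ there are $\sigma,c>0$, depending only on $\theta$, with the following property. Suppose that $K$ is almost surely finite and that $F(h)/h^{1+\theta}$ attains its maximum over $(0,\infty)$ at $h_0$. Put*
$$m_0=m(h_0),\qquad t=\frac{h_0}{\sigma m_0}.$$
*If $w\ge t/|B_r|$ on $B_r\setminus\{0\}$, then*
$$\frac{\mathbb E|K\cap B_r|}{|B_r|}\ \ge\ c\,m_0^2 .$$

*Proof.* Let $\delta=1/\theta>2$ and $v(z)=z^{\delta-1}-1$. The function $v$ is strictly convex and $v(1)=0$, so the numbers
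$$a=\frac\theta{1+\theta}\Big(v(\tfrac12)+v(\tfrac32)\Big),\qquad b=v(\tfrac12)^2+v(\tfrac32)^2$$
are positive. Take $\sigma=a/b$.

The derivative of $F(h)/h^{1+\theta}$ vanishes at $h_0$. This and maximality give
$$F(h_0)=\frac{h_0m_0}{1+\theta}=\frac{\sigma tm_0^2}{1+\theta},\qquad F(z^\delta h_0)\le z^{\delta+1}F(h_0)\quad(z>0). \tag{7}$$
Let $\tilde F$ and $\varepsilon$ be as in Lemma 5, and define
$$U(z)=\frac{2\,\tilde F\big(z(h_0+tm_0)\big)}{t\,m_0^2\,z^2}\qquad(z>0).$$
By (3), applied to $\tilde w$, the function $U$ is convex. By (5) and (7),
$$U(1)\ge\frac{2\sigma}{1+\theta}+1 .$$

For $z>0$, write $v=v(z)$ and set
$$h=z^\delta h_0=z(1+v)h_0,\qquad q=z(1-\sigma v)m_0 .$$
Since $h_0=\sigma tm_0$, we have $h+tq=z(h_0+tm_0)$. So (6) and (7) give
$$U(z)\le\frac{2\sigma}{1+\theta}(1+v)+(1-\sigma v)^2+\frac\varepsilon{z^2m_0^2}.$$
Subtracting the bound on $U(1)$,
$$U(z)-U(1)\le-\frac{2\theta}{1+\theta}\,\sigma v+\sigma^2v^2+\frac\varepsilon{z^2m_0^2}.$$

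Add this inequality at $z=\frac12$ and at $z=\frac32$. The left side of the sum is non-negative by convexity, so
$$0\le-2a\sigma+b\sigma^2+\frac{5\varepsilon}{m_0^2}=-\frac{a^2}b+\frac{5\varepsilon}{m_0^2}.$$
This is the claim, with $c=a^2/(5b)$. ∎

## 4. Proof of Theorem 2

Here $0<\theta<1/2$. Fix $\beta_c/2\le\beta<\beta_c$ and take $w=\beta J$. No constant below depends on $\beta$.

We have $F(h)\le\min\{h,\,h^2\,\mathbb E_\beta|K|\}$. By (F1), the ratio $F(h)/h^{1+\theta}$ therefore tends to zero at $0$ and at $\infty$, so it attains its maximum at some $h_0$. Let $m_0$ and $t$ be as in Proposition 6, and put
$$A=m_0/h_0^{\theta}.$$
By (7), $F(h)\le Ah^{1+\theta}$ for all $h>0$. By (4),
$$\mathbb E_\beta\big[|K|\wedge n\big]\le4An^{1-\theta}\qquad(n>0).$$

We claim that $A\lesssim1$. The lower bound on $J$ provides a constant $\kappa>0$ such that, for every $r\ge1$, we have $w\ge\kappa r^{-\alpha}/|B_r|$ on $B_r\setminus\{0\}$. Define $r>0$ by $\kappa r^{-\alpha}=t$. Then $r^\alpha\asymp m_0/h_0$, and so
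$$A=m_0^{1-\theta}\,(m_0/h_0)^\theta\asymp\big(m_0^2\,r^{d-\alpha}\big)^{\alpha/(d+\alpha)}.$$

If $r<1$, then $A\lesssim1$ because $m_0\le1$. If $r\ge1$, Proposition 6 and Lemma 3(b) give
$$m_0^2\,r^{d-\alpha}\ \lesssim\ r^{-\alpha}\,\mathbb E_\beta|K\cap B_r|\ \lesssim\ A^{(d+\alpha)/d}.$$
Hence $A\lesssim A^{\alpha/d}$. Since $A$ is finite and $\alpha<d$, again $A\lesssim1$.

Thus $\mathbb E_\beta[|K|\wedge n]\lesssim n^{1-\theta}$, uniformly in $\beta$. In the monotone coupling, the cluster at $\beta_c$ is almost surely the increasing union of the clusters at $\beta<\beta_c$. Letting $\beta\uparrow\beta_c$ proves the first bound in (1).

Lemma 3(b), applied at $\beta_c$, now gives $\Sigma(B_r)\lesssim N_r^2$ and $\mathbb E_{\beta_c}|K\cap B_r|\lesssim r^\alpha$. Lemma 3(a) then gives the second bound in (1) for odd $p$. For even $p$, use $(\mathbb EX^p)^2\le\mathbb EX^{p-1}\,\mathbb EX^{p+1}$ with $X=|K\cap B_r|$. ∎

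## 5. Proof of Theorem 1

### Step 1: the two-point lower bound

We show that either hypothesis of Theorem 1 implies
$$\mathbb E_{\beta_c}|K\cap B_r|\gtrsim r^\alpha\qquad(r\ge1). \tag{S}$$
The left side is at least $1$, so only large $r$ matter.

*Suppose that (CL) holds.* We follow the route of [II]. Let $\chi_r=\mathbb E_{\beta_c,r}|K|$. This is finite by (F1), because $J_r\le(1-j(r)/\max J)_+\,J$. Markov's inequality and (CL) with $p=1$ give a constant $\lambda\ge1$ such that
$$\chi_r\le2\,\mathbb E_{\beta_c,r}|K\cap B_{\lambda r}|\qquad(r\ge1). \tag{8}$$

Apply Lemma 4 with $w=\beta_cJ$, $\tilde w=\beta_cJ_r$ and
$$t=\beta_c\sum_{x\ne0}\min\{J(x),j(r)\}\lesssim r^{-\alpha}.$$
Since $\tilde m(u)\le\chi_ru$, it gives $m(h)\le\chi_r\,(h+tm(h))$. Divide by $m(h)$ and let $h\downarrow0$. By (F2), $h/m(h)\to0$, so $\chi_r\ge1/t\gtrsim r^\alpha$. Together with (8) and $J_r\le J$, this proves (S).

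*Suppose that $\alpha<1$.* We use the averaging argument of [BB]. For $x\in B_k$ we have $\sum_{y\notin B_k}J(y-x)\lesssim(1+k-\|x\|)^{-\alpha}$. Summing (F3) over $S=B_1,\dots,B_n$ gives
$$n\ \lesssim\ \sum_{x\in B_n}\mathbb P_{\beta_c}(0\leftrightarrow x)\sum_{\|x\|\le k\le n}(1+k-\|x\|)^{-\alpha}\ \lesssim\ n^{1-\alpha}\,\mathbb E_{\beta_c}|K\cap B_n|,$$
which proves (S).

### Step 2: upper bounds

Since $|B_r|\lesssim r^d$, (S) forces $\alpha\le d$. If $\alpha<d$, then (1) holds by Theorem 2. If $\alpha=d$, then $\theta=0$ and $N_r=r^d$, so (1) is trivial. In both cases (1) gives the upper bounds of Theorem 1.

### Step 3: lower bounds

Let $X=|K\cap B_r|$ with $r\ge1$, and let $0<\rho\le1$. By (1),
$$\mathbb E_{\beta_c}\big[X\,\mathbf 1(X<\rho N_r)\big]\le\mathbb E_{\beta_c}\big[|K|\wedge\rho N_r\big]\lesssim\rho^{1-\theta}r^\alpha .$$
By (S), we can fix $\rho$, independently of $r$, so that the left side is at most $\frac12\mathbb E_{\beta_c}X$. Cauchy–Schwarz, (S) and (1) then give
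$$\mathbb P_{\beta_c}(X\ge\rho N_r)\ \ge\ \frac{(\mathbb E_{\beta_c}X)^2}{4\,\mathbb E_{\beta_c}X^2}\ \gtrsim\ \frac{r^\alpha}{N_r}=N_r^{-\theta}. \tag{9}$$

Multiplying (9) by $(\rho N_r)^p$ gives $\mathbb E_{\beta_c}X^p\gtrsim r^\alpha N_r^{p-1}$. Finally, given $n\ge1$, choose $r\ge1$ with $\rho N_r=n$. Then (9) gives $\mathbb P_{\beta_c}(|K|\ge n)\gtrsim n^{-\theta}$. ∎

**Remark.** Steps 2 and 3 use only (S). So for every kernel as in Theorem 2, the full conclusion of Theorem 1 is equivalent to the single estimate (S). The separate results of [II] on pointwise $k$-point functions and on the slightly subcritical regime are not treated here.
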